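\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dem}{d_{\rm EM}}
\newcommand{\ham}{d_{\rm Ham}}
\newcommand{\risk}{R_{\rm IT}}
\newcommand{\yes}{\texttt{yes}}
\newcommand{\no}{\texttt{no}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Optimal Rate for Identity Testing\\ under Manipulation Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acharya, Sun, and Zhang determined the minimax rate for testing identity of a discrete distribution when an adversary may replace a fraction of the samples. We give a short, self-contained proof of their theorem for all values of the parameters.

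The upper bound uses a Huber-type statistic whose width depends on the symbol. Its mean and variance can be bounded one symbol at a time, for any reference distribution and any alternative. All four terms of the lower bound come from one estimate on the posterior mean of a random sign. Neither half treats small and large sample sizes separately.
\end{abstract}

\section{Introduction}

A goodness-of-fit test that runs on data supplied by users has to withstand two sources of error:
\begin{enumerate}
\item[(i)] \emph{sampling noise}, which is severe when the domain is large, and
\item[(ii)] \emph{manipulation}, in which an adversary inspects the data and rewrites part of it.
\end{enumerate}
Acharya, Sun, and Zhang~\cite{ASZ21} found the exact joint cost of the two, up to constants. Their argument is brief, but it calls on four earlier results, and most of the work lies in those. Here we prove the theorem from textbook inequalities alone.

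\medskip
\noindent\textbf{Problem setup.}
Fix $k\ge2$, $n\ge1$, and $\gamma\in[0,1]$. Let $X^n=(X_1,\dots,X_n)$ be drawn i.i.d.\ from an unknown distribution $p$ on $[k]$. A \emph{$\gamma$-manipulation attack} sees $X^n$ and produces any $Z^n\in[k]^n$ with Hamming distance $\ham(X^n,Z^n)\le\gamma n$. The tester, which may be randomized, sees only $Z^n$.

\medskip
\noindent\textbf{Inference task.}
Let $q$ be a known distribution on $[k]$. Call a tester $\mathcal T$ \emph{$\alpha$-correct for $q$} if, under every attack,
\begin{align*}
\Pr(\mathcal T(Z^n)=\yes)&>0.9 \quad\text{when } p=q,\\
\Pr(\mathcal T(Z^n)=\no)&>0.9 \quad\text{when } \dtv(p,q)\ge\alpha .
\end{align*}
The minimax risk $\risk(k,n,\gamma)$ is the infimum of all $\alpha>0$ such that every $q$ has an $\alpha$-correct tester. The second condition is vacuous for $\alpha>1$, so $\risk\le1$.

\medskip
\noindent\textbf{Organization.}
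Section~\ref{sec:contrib} describes what is simplified, and Section~\ref{sec:related} gives the sources of the ideas. Section~\ref{sec:emd} contains two general facts about couplings. Section~\ref{sec:main} states the theorem and proves both bounds.

\section{Our contributions}\label{sec:contrib}

We reprove the main result of~\cite{ASZ21} for the centralized setting (Theorem~2 there, Theorem~\ref{thm:main} below): the risk has order $k^{1/4}/\sqrt n+\gamma+\sqrt{k\gamma/n}+(k\gamma^2/n)^{1/4}$, truncated at $1$. Their results under communication and privacy constraints are not treated here. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6.3cm}|p{4.9cm}|}
\hline
Step & Proof in~\cite{ASZ21} & This paper\\ \hline
General $q$ & Reduction to uniformity~\cite{Gol16} & No reduction\\ \hline
General $p$ & Majorization and stochastic domination~\cite{DGPP18} & No reduction\\ \hline
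Gap in means & Hessian estimates in three regimes~\cite{DGPP18} & Chebyshev's inequality and Taylor's formula\\ \hline
Fluctuations & Two forms of McDiarmid's inequality~\cite{DGPP18} & One variance bound\\ \hline
Lower bound & Separate couplings for different ranges of $n$~\cite{ASZ18}, and the bound of~\cite{Pan08} & One posterior estimate (Lemma~\ref{lem:posterior})\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\noindent\textbf{A statistic with spread-out curvature.}
The earlier tester sums the absolute deviations of the counts from their null means. The curvature of the absolute value sits at a single point, so the analysis needs accurate binomial point probabilities. We spread the curvature over a window wider than the standard deviation of the count, after which Chebyshev's inequality suffices. We also tilt each summand so that its expectation is minimized at $p_x=q_x$, and we let the window grow with $q_x$. These two choices remove the reductions on $p$ and $q$. The resulting test is deterministic and does not need to know $\alpha$.

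\smallskip
\noindent\textbf{One estimate for the lower bound.}
Under Paninski's mixture, each sample has a small conditional bias given the earlier ones. The first absolute moment of this bias bounds the number of changes that an attack needs, which gives the three terms involving $\gamma$. Its second moment bounds the Kullback--Leibler divergence, which gives the remaining term.

\section{Related work}\label{sec:related}

The closest analysis for the upper bound is that of the empirical total variation tester by Diakonikolas, Gouleakis, Peebles, and Price~\cite{DGPP18}; see also the monograph~\cite{Can22}. The idea of bounding the gap in means through a second derivative is theirs. They also obtain the optimal dependence on the failure probability, which the present theorem does not require and our argument does not give. Gupta and Price~\cite{GP22} introduced the Huber loss~\cite{Hub64} into uniformity testing, in order to obtain sharp asymptotic constants. Our statistic is a discrete, tilted variant of theirs with symbol-dependent widths. The weights $q_x+1/k$ are familiar from the reductions in~\cite{DK16,Gol16}, and Paninski~\cite{Pan08} already used the Efron--Stein inequality for a statistic of this kind.

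For closeness testing, \cite{DGKPP21} and the simplification by Canonne and Sun~\cite{CS22} bound the mean of a low-sensitivity statistic symbol by symbol and then sum by Cauchy--Schwarz, as we do. Their concentration bound is suited to the harder two-sample problem and does not give the term $k^{1/4}/\sqrt n$ when $n\ll k$.

In the lower bound, the hard family is Paninski's~\cite{Pan08}, and the passage from couplings to attacks is that of~\cite[Theorem~1]{ASZ21}. Coupling one coordinate at a time goes back to Marton~\cite{Mar86}, and it is applied to this family for $n\le k$ in~\cite{ASZ18}. Bounding the divergence of the mixture by the chain rule and posterior means appears in~\cite{ACLST22}. Our addition is the observation that one classical Hellinger affinity computation serves both purposes for every $n$.

\section{Moving the earth one sign at a time}\label{sec:emd}

\begin{definition}
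For laws $P$ and $Q$ of sequences of length $n$, the \emph{earth-mover distance} $\dem(P,Q)$ is the infimum of $\E\,\ham(X^n,\tilde X^n)$ over all couplings of $X^n\sim P$ and $\tilde X^n\sim Q$.
\end{definition}

A correct tester forces the null to be far from every mixture of alternatives, in two senses.

\begin{lemma}\label{lem:attack}
Let $Q=q^{\otimes n}$, and let $P$ be a finite mixture of laws $p^{\otimes n}$ with $\dtv(p,q)\ge\alpha$. If some tester is $\alpha$-correct for $q$, then
\[
\dtv(P,Q)\ge0.8 \qquad\text{and}\qquad \dem(P,Q)\ge0.8\,\gamma n .
\]
\end{lemma}

\begin{proof}
Let $a(z^n)$ be the probability that the tester answers $\yes$ on input $z^n$. With no attack, $\E_Q\,a>0.9$ and $\E_P\,a<0.1$, which gives the first claim. Now let the attack choose $Z^n$ to maximize $a$ within Hamming distance $\gamma n$ of $X^n\sim P$. For any coupling with $\tilde X^n\sim Q$,
\[
0.1>\E\,a(Z^n)\ge\E\,a(\tilde X^n)-\Pr\bigl(\ham(X^n,\tilde X^n)>\gamma n\bigr).
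\]
The last probability therefore exceeds $0.8$, and Markov's inequality gives the second claim.
\end{proof}

\begin{remark}
In~\cite{ASZ21}, each user may pass her sample through a channel before the attack. Lemma~\ref{lem:attack} still holds in that model. Sending $X^n$ and $\tilde X^n$ through the same channels with the same coins increases neither distance, so the proof can be run on the messages (with near-maximizers of $a$ if there are infinitely many messages).
\end{remark}

When each sample consists of a label and a sign, the conditional biases of the signs control both distances. Below, $\KL$ is the Kullback--Leibler divergence in nats.

\begin{lemma}\label{lem:signs}
Let $Q$ be uniform on $([K]\times\{\pm1\})^n$. Let $P$ be the law of any sequence $(I_t,V_t)_{t\le n}$ in this set whose labels $I^n$ are uniform on $[K]^n$, and put $b_t=\E[V_t\mid I^n,V_1,\dots,V_{t-1}]$. Then
\[
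\dem(P,Q)\le\frac12\sum_{t=1}^n\E|b_t|
\qquad\text{and}\qquad
\KL(P\,\|\,Q)\le\sum_{t=1}^n\E\,b_t^2 .
\]
\end{lemma}

\begin{proof}
Draw the labels $I^n$ and independent uniform $\xi_1,\dots,\xi_n\in[0,1]$. For $t=1,\dots,n$ in turn, set $V_t=+1$ exactly when $\xi_t\le(1+b_t)/2$, and $\tilde V_t=+1$ exactly when $\xi_t\le1/2$. With the same labels on both sides, this couples $P$ and $Q$, and $\Pr(V_t\ne\tilde V_t)=\E|b_t|/2$. For the second bound, the chain rule and $\ln(1+y)\le y$ give
\[
\KL(P\,\|\,Q)=\sum_t\E\left[\frac{1+b_t}2\ln(1+b_t)+\frac{1-b_t}2\ln(1-b_t)\right]\le\sum_t\E\,b_t^2 .\qedhere
\]
\end{proof}

\section{Robust identity testing}\label{sec:main}

\begin{theorem}[\cite{ASZ21}]\label{thm:main}
For all $k\ge2$, $n\ge1$, and $\gamma\in[0,1]$, with absolute implied constants,
\[
\risk(k,n,\gamma)=\Theta\left(\min\left\{1,\ \frac{k^{1/4}}{\sqrt n}+\gamma+\sqrt{\frac{k\gamma}{n}}+\sqrt[4]{\frac{k\gamma^2}{n}}\right\}\right).
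\]
\end{theorem}

We use the notation
\[
\rho=\frac{n}{k+\sqrt{kn}},\qquad
\sigma=\rho\sqrt k=\frac{n}{\sqrt k+\sqrt n},\qquad
r=\gamma+\sqrt{\frac{\sqrt k}{n}+\frac\gamma\rho}.
\]
Since $1/\rho=k/n+\sqrt{k/n}$, the four-term sum in the theorem lies between $r$ and $\sqrt3\,r$. It therefore suffices to prove $\risk\le Ar$ for an absolute constant $A$ (Section~\ref{sec:upper}) and $\risk\ge\min\{1/2,\,r/6\}$ (Section~\ref{sec:lower}).

\subsection{Upper bound}\label{sec:upper}

Take $A=4\cdot10^6$; we do not optimize constants. We may assume $Ar\le1$. Then $n\ge A^2\sqrt k$, so $n\ge2$ and $\sigma\ge1$.

\medskip
\noindent\textbf{The statistic.}
Give the symbol $x$ the width $w_x=(k+\sqrt{kn})(q_x+1/k)$. Then
\begin{equation}\label{eq:w}
w_x\ge1,\qquad nq_x\le w_x^2,\qquad nq_x\le\rho w_x,\qquad \sum_xw_x=\frac{2n}\rho ,
\end{equation}
where the second inequality follows from $(q_x+1/k)^2\ge q_x/k$. For an integer $j\ge0$, let $\phi_x(j)$ be the number $(j-nq_x)/(12w_x)$ clipped to the interval $[-\frac12,\frac12]$. Define
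\[
\psi_x(j)=\phi_x(j)-\E\,\phi_x\bigl(\Bin(n-1,q_x)\bigr),\qquad
F_x(m)=\sum_{j=0}^{m-1}\psi_x(j),\qquad
S=\sum_{x=1}^kF_x(M_x),
\]
where $M_x$ counts the occurrences of $x$ in the sequence at which $S$ is evaluated. Thus $F_x$ is quadratic near $nq_x$ and linear far from it.

Replacing one sample lowers one count by one and raises another by one. As $|\psi_x|\le1$, every attack satisfies
\begin{equation}\label{eq:lip}
|S(Z^n)-S(X^n)|\le2\gamma n .
\end{equation}

Write $\E_p$ and $\Var_p$ for moments on uncorrupted samples from $p$. We measure the distance from $p$ to $q$ by
\[
D=\sum_x\frac{d_x^2}{u_x},\qquad\text{where}\quad d_x=n|p_x-q_x|\quad\text{and}\quad u_x=\max\{w_x,d_x\}.
\]
The next two lemmas bound the mean and variance of $S$ in terms of $D$. When $x$ is fixed, we drop it from $\phi,\psi,F,w,d,u$.

\begin{lemma}\label{lem:mean}
For every $p$, we have $\E_pS-\E_qS\ge D/96$.
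\end{lemma}

\begin{proof}
Fix $x$ and let $g(y)=\E F(\Bin(n,y))$ for $y\in[0,1]$. Recall that
\[
\frac{\mathrm d}{\mathrm dy}\,\E f(\Bin(m,y))=m\,\E\bigl[f(\Bin(m-1,y)+1)-f(\Bin(m-1,y))\bigr]
\]
for any $f$, because the expectation is affine in the success probability of each trial. Hence $g'(q_x)=n\,\E\,\psi(\Bin(n-1,q_x))=0$, and
\[
g''(y)=n(n-1)\,\E[\phi(B+1)-\phi(B)]\ge0,\qquad B\sim\Bin(n-2,y).
\]

Suppose $n|y-q_x|\le w$. By~\eqref{eq:w}, $\Var B\le nq_x+w\le2w^2$ and $|\E B-nq_x|\le w+2\le3w$. By Chebyshev's inequality, $|B-nq_x|\le5w$ with probability at least $1/2$. On this event neither $B$ nor $B+1$ is clipped, so $\phi(B+1)-\phi(B)=1/(12w)$. It follows that $g''(y)\ge n^2/(48w)$.

This bound applies at $y=q_x+s(p_x-q_x)$ for $0\le s\le w/u$. Taylor's formula now gives
\[
g(p_x)-g(q_x)=(p_x-q_x)^2\int_0^1(1-s)\,g''\bigl(q_x+s(p_x-q_x)\bigr)\,\mathrm ds
\ge\frac{d^2}{48w}\int_0^{w/u}(1-s)\,\mathrm ds\ge\frac{d^2}{96u}.
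\]
Sum over $x$.
\end{proof}

\begin{lemma}\label{lem:var}
For every $p$, we have $\Var_pS\le4\sigma^2+(\rho+5)D$.
\end{lemma}

\begin{proof}
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} states that $\Var S\le\sum_t\E(S-S_t)^2$ whenever the $X_t$ are independent and each $S_t$ is a function of the samples other than $X_t$. Let $S_t$ be the same sum $\sum_xF_x(\cdot)$ evaluated at the counts with $X_t$ deleted. Given $X_t=x$, we have $S-S_t=\psi_x(M_x-1)$ and $M_x-1\sim\Bin(n-1,p_x)$. Thus
\begin{equation}\label{eq:es}
\Var_pS\le\sum_xnp_x\,\E\bigl[\psi_x(\Bin(n-1,p_x))^2\bigr].
\end{equation}

Fix $x$, put $\lambda=np_x$ and $\mu=nq_x$, and take independent $B\sim\Bin(n-1,p_x)$ and $B'\sim\Bin(n-1,q_x)$. Then $\E(B-B')^2\le\lambda+\mu+d^2$. The function $\phi$ is $(1/w)$-Lipschitz and takes values in an interval of length one, so Jensen's inequality gives
\[
\E\bigl[\psi(B)^2\bigr]\le\E\bigl[(\phi(B)-\phi(B'))^2\bigr]
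\le\min\left\{1,\frac{\lambda+\mu+d^2}{w^2}\right\}\le\frac{\lambda+\mu+d^2}{u^2}.
\]
By~\eqref{eq:w}, both $\lambda/u$ and $\mu/u$ are at most $\rho+d/u$. Since $d\le u$ and $u\ge1$, the term of $x$ in~\eqref{eq:es} is at most
\[
2\left(\rho+\frac du\right)^2+\left(\rho+\frac du\right)\frac{d^2}u\le4\rho^2+(\rho+5)\frac{d^2}u .
\]
Sum over $x$ and use $k\rho^2=\sigma^2$.
\end{proof}

\noindent\textbf{The test.}
Answer $\yes$ if and only if
\[
S(Z^n)\le\E_qS+8\sigma+2\gamma n .
\]
If $p=q$, then $D=0$ and $\Var_q S\le4\sigma^2$. By~\eqref{eq:lip}, an error requires $S(X^n)>\E_qS+8\sigma$, which has probability at most $1/16$.

Suppose instead that $\delta=\dtv(p,q)\ge Ar$. By Cauchy--Schwarz and~\eqref{eq:w},
\[
D\ge\frac{(\sum_xd_x)^2}{\sum_x(w_x+d_x)}=\frac{2n\delta^2}{1/\rho+\delta}\ge n\min\{\delta,\rho\delta^2\}\ge A(\sigma+\gamma n).
\]
The last step holds because $nr\ge\sqrt n+\gamma n\ge\sigma+\gamma n$ and $n\rho r^2\ge\sigma+\gamma n$. By~\eqref{eq:lip} and Lemma~\ref{lem:mean}, an error requires
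\[
S(X^n)\le\E_qS+8\sigma+4\gamma n\le\E_pS-\frac D{96}+\frac{8D}A\le\E_pS-\frac D{192}.
\]
Since $\rho+5\le6\sigma$ and $\sigma\le D/A$, Lemma~\ref{lem:var} gives $\Var_pS\le10D^2/A$. By Chebyshev's inequality, the error probability is at most $10\cdot192^2/A<0.1$. Hence $\risk\le Ar$. \qed

\begin{remark}
For failure probability $\beta$, replace $8\sigma$ by $2\sigma/\sqrt\beta$ and take $A$ of order $1/\beta$. The same rate thus holds at every constant confidence level, which is the form needed for the communication-constrained tester of~\cite{ASZ21}.
\end{remark}

\subsection{Lower bound}\label{sec:lower}

Let $0<\alpha\le1/2$, $\eps=2\alpha$, and $K=\lfloor k/2\rfloor\ge k/3$. Identify $2K$ of the symbols with the pairs $(i,v)\in[K]\times\{\pm1\}$, and let $q$ be uniform on them. For $\theta\in\{\pm1\}^K$, set
\[
p_\theta(i,v)=\frac{1+\eps\theta_iv}{2K},\qquad\text{so that}\quad\dtv(p_\theta,q)=\alpha .
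\]
Draw $\theta$ uniformly, and then draw $n$ samples $(I_t,V_t)$ from $p_\theta$. Let $P$ be their law and let $Q=q^{\otimes n}$. The labels $I^n$ are uniform and independent of $\theta$, so Lemma~\ref{lem:signs} applies. Let $m_t$ be the number of $s<t$ with $I_s=I_t$.

\begin{lemma}\label{lem:posterior}
For every $t$, we have $|b_t|\le\eps$ and $\E[b_t^2\mid I^n]\le\eps^4m_t$.
\end{lemma}

\begin{proof}
Condition on $I^n$, and let $v\in\{\pm1\}^m$, with $m=m_t$, list the earlier signs that carry the label $I_t$. The other signs are independent of $(\theta_{I_t},v,V_t)$, so $b_t=\eps\hat\theta$ with $\hat\theta=\E[\theta_{I_t}\mid v]\in[-1,1]$. Put $f_\pm(v)=\prod_{j\le m}(1\pm\eps v_j)/2$. Then $v$ has law $(f_++f_-)/2$, and $\hat\theta=(f_+-f_-)/(f_++f_-)$. Therefore
\[
\E\sqrt{1-\hat\theta^2}=\sum_v\sqrt{f_+(v)f_-(v)}=(1-\eps^2)^{m/2}.
\]
By Jensen's inequality, $1-\E\,\hat\theta^2\ge(1-\eps^2)^m\ge1-m\eps^2$.
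\end{proof}

We have $\E\,m_t=(t-1)/K\le3(t-1)/k$. Because $m_t$ is a nonnegative integer,
\[
\E\sqrt{m_t}\le\min\bigl\{\E\,m_t,\sqrt{\E\,m_t}\bigr\}\le3\min\bigl\{n/k,\sqrt{n/k}\bigr\}\le6\rho .
\]
Lemma~\ref{lem:posterior} thus gives $\E|b_t|\le\min\{\eps,6\rho\eps^2\}$ and $\E\,b_t^2\le3\eps^4(t-1)/k$. By Lemma~\ref{lem:signs},
\[
\dem(P,Q)\le n\min\{\alpha,12\rho\alpha^2\},\qquad \KL(P\,\|\,Q)\le\frac{24n^2\alpha^4}k .
\]
Suppose some tester is $\alpha$-correct for $q$. Lemma~\ref{lem:attack} and Pinsker's inequality $\KL\ge2\dtv^2$ then yield
\[
\gamma\le\frac54\alpha,\qquad\frac\gamma\rho\le15\alpha^2,\qquad\frac{\sqrt k}n\le5\alpha^2 .
\]
Hence $r\le(\frac54+\sqrt{20})\alpha\le6\alpha$. This proves $\risk\ge\min\{1/2,\,r/6\}$ and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
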